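\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Reeb}{\mathrm{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\MM}{\overline{\mathrm{M}}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\dU}{d_{\mathrm U}}
\newcommand{\dFD}{d_{\mathrm{FD}}}
\newcommand{\dI}{d_{\mathrm I}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\St}{\mathrm{St}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Structure and Stability of the Mapper for Arbitrary Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

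\begin{abstract}
The Mapper summarizes a function $f:X\to\R^d$ by a nerve built from a cover of its image. Carri\`ere and Oudot determined the features of its MultiNerve variant when $d=1$, $f$ is of Morse type, and no three intervals of the cover meet. We show that for every continuous $f$ and every product of interval covers, whatever the overlap, the MultiNerve Mapper deformation retracts onto an explicit $d$-dimensional complex. For $d=1$, its barcode is an explicit rounding of the barcode of $f$. We derive optimal stability and convergence bounds in the universal distance. In particular, a cover of granularity $\e$ gives an error of at most $\e/2$. We also find the limits of this picture. The holes of the Mapper itself are not determined by the barcode of $f$, and we identify exactly which ones can be predicted. For $d=2$, there is a linear projection of a tetrahedron whose Mapper has spurious homology for every fine uniform square cover.
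\end{abstract}

\section{Introduction}

The Mapper~\cite{SMC} is a standard tool for displaying the shape of a space $X$ through a function $f:X\to\R^d$. One covers the image of $f$ by overlapping intervals or boxes, splits their preimages into components, and records how these components meet. The result is meant to approximate the Reeb graph of $f$, or its Reeb space when $d>1$. To interpret it, one has to know which features of $f$ it retains.

Carri\`ere and Oudot~\cite{CO} answered this question for the \emph{MultiNerve Mapper}, which keeps one simplex for each component of each intersection. Their main result~\cite[Theorem~4.3]{CO} matches its features with the points of the extended persistence diagram of the Reeb graph that lie outside certain staircases. They also place it within $3\e$ of the Reeb graph in the functional distortion distance, where $\e$ is the granularity of the cover.

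These results require $f$ to be scalar and of Morse type, and the cover to be generic and minimal. Minimality forbids triple intersections, so it excludes uniform covers that overlap by more than one half. For such covers the Mapper is no longer a graph. What is its structure then? How far from the Reeb graph can it really be? Which statements remain true for the ordinary nerve, or for vector-valued functions?

\paragraph{Contributions.} We answer these questions as follows.
\begin{itemize}
\item For every continuous $f:X\to\R^d$ and every product of interval covers, the MultiNerve Mapper deformation retracts onto a cubical complex of dimension at most $d$, which we call its \emph{spine} (Theorem~\ref{th:spine}). We compute the components of the spine over every open convex set (Theorem~\ref{th:window}).

\item For $d=1$, the barcode of the MultiNerve Mapper is obtained by rounding the endpoints of the bars of $f$ (Theorem~\ref{th:main}). This extends the staircase theorem to all overlaps, and to all continuous functions on compact locally path-connected spaces.

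\item For the Mapper itself, the same rule holds except for the holes in an explicit band (Theorem~\ref{th:nerve}). At every point of the band, the barcode fails to decide whether the hole survives (Proposition~\ref{prop:band}). This corrects the description in~\cite[Section~4.3]{CO}. Moreover, if $k$ intervals meet, then every finite complex of dimension less than $k$ is homotopy equivalent to the Mapper of a scalar function on a graph (Theorem~\ref{th:any}).

\item We find the exact modulus of continuity of the spine in the universal distance $\dU$, for every product cover (Theorem~\ref{th:stab}). For a uniform cover of step $s$, a perturbation of size $\delta$ moves the spine by at most $s\lceil\delta/s\rceil$, however long the intervals are. For the Mapper graph the optimal bound is larger by $s/2$ (Theorem~\ref{th:stabG}).

\item In every dimension and for every finite open cover, the MultiNerve Mapper is within $\e/2$ of the Reeb space in $\dU$ (Theorem~\ref{th:conv}). For $d=1$, this bound and its analogue for the Mapper graph are optimal for every cover, even if the graph may be post-processed (Theorem~\ref{th:minimax}).

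\item For $d=1$ and $f$ of Morse type, fine covers recover the homotopy type of the Reeb graph~\cite[Corollary~4.6]{CO}. The extension of this statement to $d=2$ is false (Theorem~\ref{th:tetra}).
\end{itemize}

\paragraph{Related work.} The main distances between Reeb graphs are the interleaving distance $\dI$~\cite{dSMP}, the functional distortion distance $\dFD$~\cite{BGW}, and the universal distance $\dU$~\cite{BLM}, which is the largest stable one. Bauer, Bjerkevik and Fluhr~\cite{BBF} proved the tight inequalities
\[
\dI\le\dFD\le\dU\le\min\{3\dFD,\,5\dI\}.
\]
Carri\`ere and Oudot obtained the bound $\e/2$ in the bottleneck pseudometric, which ignores how the features are arranged. In $\dFD$ they obtained $3\e$ for the MultiNerve Mapper and $7\e/2$ for the Mapper, with additive terms $6\e$ and $7\e$ in the stability bounds. Munch and Wang~\cite{MW} and Brown et al.~\cite{BBMW} proved $\dI\le\e$ for categorical versions of the Mapper, and this estimate is used in the recent work~\cite{PCC}. For the uniform cover with overlap one half, Ghosh et al.~\cite[Proposition~5]{GM} give $\dI\le\e/2$ and $\dFD\le3\e/2$. Together these results yield $\dU\le5\e/2$ for that cover. Our bound $\e/2$ holds in all three distances and for all covers. Gromov--Hausdorff estimates for multivariate Mappers appear in~\cite{DMW,CM}.

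Several of our tools come from this literature. Formulas like the one in Theorem~\ref{th:window} describe the categorical Mappers of~\cite{MW,BBMW}, and Mapper cosheaves over cubical grids are studied in~\cite{CMPW}. What we add is that the simplicial MultiNerve Mapper realizes such a formula for every overlap. Our upper bounds use the blow-up of a cover~\cite[Section~4.G]{Hatcher}, which was applied to the Mapper in~\cite{DMW}, and subspaces of products with connected fibers, as in~\cite{BBF}. We define barcodes by counting, following~\cite{CdSGO,CdSKM}.

Dey, M\'emoli and Wang~\cite{DMW} showed that the Mapper creates no homology in degree one, and gave a bivariate example in which one particular cover creates homology in degree two. In Theorem~\ref{th:tetra} this happens for all fine uniform square covers. Realization problems for Mappers of point clouds are studied in~\cite{Alv,BS}. In Theorem~\ref{th:any} the function is scalar, the cover is prescribed, and the clusters are true components.

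\section{Background}

We use singular homology over $\Z_2$. Functions are continuous, and a \emph{component} is a path component unless stated otherwise. The space $\R^d$ carries the supremum norm $|\cdot|$. Given $f:X\to\R^d$ and $V\subseteq\R^d$, we write $X^V=f^{-1}(V)$. For $d=1$ we also write $X^{<v}$ and $X^{>u}$.

\subsection{Mapper and MultiNerve Mapper}

Let $\{U_i\}$ be a finite family of bounded open subsets of $\R^d$ covering $f(X)$. Its \emph{granularity} $\e$ is the largest diameter of its members. For a nonempty set $\sigma$ of indices, let $U_\sigma=\bigcap_{i\in\sigma}U_i$.

The \emph{MultiNerve Mapper} $\MM_f$~\cite{CO,CGG} has one simplex for each pair $(\sigma,C)$, where $C$ is a component of $X^{U_\sigma}$. Its faces are the pairs $(\sigma',C')$ with $\sigma'\subseteq\sigma$ and $C'\supseteq C$. A vertex is thus a component of some $X^{U_i}$, labeled by its index $i$. The \emph{Mapper} $\M_f$ is the nerve of the family of vertices. The projection $\pi:\MM_f\to\M_f$ identifies simplices that have the same vertices. Both complexes may be infinite, and carry the CW topology.

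We write the points of $\MM_f$ as $[\lambda,x]$, where $\lambda$ is a probability vector on the indices, with support $\sigma$ say, and $x\in X^{U_\sigma}$. We have $[\lambda,x]=[\lambda,x']$ exactly when $x$ and $x'$ lie in the same component of $X^{U_\sigma}$. A single $x$ represents all the points of a closed simplex.

Each index is given a \emph{height} $h_i\in\R^d$, by default the center of the bounding box of $U_i$. The \emph{height function} $m[\lambda,x]=\sum_i\lambda_ih_i$ is defined on $\MM_f$ and descends to $\M_f$.

\begin{lemma}\label{lem:delete}
If $X^{U_i}\subseteq X^{U_j}$ for some $j\ne i$, then deleting $U_i$ from the cover changes the homotopy type of neither $\MM_f$ nor $\M_f$.
\end{lemma}
\begin{proof}
Move the weight $\lambda_i$ linearly to the index $j$. This is a deformation retraction of $\MM_f$, because $X^{U_\sigma}=X^{U_{\sigma\cup\{j\}}}$ whenever $i\in\sigma$. It descends to $\M_f$, because each vertex of index $i$ lies in a unique vertex of index $j$.
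\end{proof}

\subsection{Interval and Product Covers}

An \emph{interval cover} is a family $I_i=(a_i,b_i)$, $1\le i\le n$, with
\[
a_1<\dots<a_n,\qquad b_1<\dots<b_n,\qquad a_{i+1}<b_i .
\]
Any number of intervals may meet. By Lemma~\ref{lem:delete}, every finite family of bounded open intervals with connected union reduces to such a cover. If the union is disconnected, one treats its pieces separately. In Sections~\ref{sec:spine}--\ref{sec:nerve} the heights may be any sequence $h_1<\dots<h_n$. The cover is \emph{uniform}, with \emph{step} $s$ and \emph{length} $\ell>s$, if $a_{i+1}=a_i+s$ and $b_i=a_i+\ell$ for all $i$.

The intervals containing a point $z\in(a_1,b_n)$ have consecutive indices. We let $z\dn$ and $z\up$ be the smallest and the largest of their heights, and we put $T(z)=[z\dn,z\up]$.

A \emph{product cover} in $\R^d$ is a product of $d$ interval covers. Its indices, its heights and the boxes $T(z)$ are defined coordinatewise. Since $I_i\cap I_k\subseteq I_j$ for $i\le j\le k$, a product cover satisfies
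\begin{equation}\label{eq:box}
U_\sigma\subseteq U_j\quad\text{for every index $j$ in the bounding box of $\sigma$.}
\end{equation}

\subsection{Barcodes}

For a bounded function $f:X\to\R$, let $K_v=\ker\big(H_0(X^{<v})\to H_0(X)\big)$ and define, with values in $\mathbb N\cup\{\infty\}$,
\begin{align*}
D_f(u,v)&=\operatorname{rank}(K_u\to K_v) &&(u\le v),\\
L_f(u,v)&=\dim\ker\big(H_0(X^{(u,v)})\to H_0(X^{<v})\oplus H_0(X^{>u})\big)&&(u<v).
\end{align*}
Let $F^{<v}$ and $F^{>u}$ be the images of $H_1(X^{<v})$ and $H_1(X^{>u})$ in $H_1(X)$. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:MV}
L_f(u,v)=\dim H_1(X)/(F^{<v}+F^{>u}).
\end{equation}

\begin{definition}
A \emph{barcode} of $f$ is a multiset of nonempty intervals, called \emph{bars}, with the following properties.
\begin{itemize}
\item The closed bars (\emph{trunks}) are the intervals $[\inf_Cf,\sup_Cf]$, one for each component $C$ of $X$.
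\item $D_f(u,v)$ is the number of bars $[p,q)$ (\emph{downward branches}) with $p<u$ and $v\le q$.
\item The mirror images of the bars $(p,q]$ (\emph{upward branches}) are counted in the same way by $D_{-f}$.
\item $L_f(u,v)$ is the number of bars $(p,q)$ (\emph{holes}) with $p\le u$ and $v\le q$.
\end{itemize}
We call $f$ \emph{tame} if $D_f(u,v)$, $D_{-f}(u,v)$ and $L_f(u,v)$ are finite whenever $u<v$.
\end{definition}

All endpoints of bars lie in $[\inf f,\sup f]$. If $f$ is of Morse type, its levelset zigzag barcode in degree zero~\cite{CdSM} has these properties, as one checks on each summand. The four kinds of bars are then the subdiagrams $\mathrm{Ext}_0^+$, $\mathrm{Ord}_0$, $\mathrm{Rel}_1$ and $\mathrm{Ext}_1^-$ of the Reeb graph~\cite[Section~2]{CO}. The following lemma, proved in Appendix~\ref{app}, shows that much less regularity is needed.

\begin{lemma}\label{lem:tame}
A tame function has a unique barcode. Every continuous function on a compact locally path-connected space is tame.
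\end{lemma}

\subsection{Reeb Spaces and the Universal Distance}

The \emph{Reeb space} $\Reeb_f$ is the quotient of $X$ by the connected components of the fibers of $f$, together with the map to $\R^d$ induced by $f$. The \emph{universal distance} $\dU(R,R')$ is the infimum of $\|\varphi-\psi\|_\infty$ over all spaces $W$ and maps $\varphi,\psi:W\to\R^d$ whose Reeb spaces are isomorphic over $\R^d$ to $R$ and $R'$. For $d=1$ this is the definition in~\cite{BBF}. The distance is at least the Hausdorff distance between the images of $R$ and $R'$ in $\R^d$.

\begin{lemma}\label{lem:quot}
Let $r:W\to Y$ be a quotient map with connected fibers. Then the preimage of every closed connected set is connected, and $\Reeb_{g\circ r}\cong\Reeb_g$ for every $g:Y\to\R^d$.
\end{lemma}
\begin{proof}
Let $C$ be closed and connected. If $r^{-1}(C)$ is partitioned into two closed sets, then both are unions of fibers. Their images partition $C$ into closed sets, so one of them is empty. Connected components of fibers of $g$ are closed, so their preimages are the connected components of the fibers of $g\circ r$. Finally, a composition of quotient maps is a quotient map.
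\end{proof}

A \emph{coupling} of $(Y,g)$ and $(Y',g')$ is a space with two such maps $r,r'$ onto $Y$ and $Y'$. It gives $\dU(\Reeb_g,\Reeb_{g'})\le\|g\circ r-g'\circ r'\|_\infty$. To recognize quotient maps we use two sufficient conditions: the map has a section near each point, or its target is a CW complex and it has a section over each closed cell. Our lower bounds rest on the next lemma.

\begin{lemma}\label{lem:arcs}
Let $R$ be a Reeb graph containing $N$ arcs, each mapped homeomorphically onto $[p,q]$, whose interiors lie in different components of $R^{(p,q)}$. If $\dU(R,R')<(q-p)/2$, then $R'$ has at least $N$ points at the level $c=(p+q)/2$.
\end{lemma}
\begin{proof}
Take $W,\varphi,\psi$ with $\|\varphi-\psi\|_\infty<(q-p)/2$. By Lemma~\ref{lem:quot}, each arc has a connected preimage in $W$. We have $\psi<c$ over its lower end and $\psi>c$ over its upper end, so this preimage meets $\psi^{-1}(c)$. Since $\psi^{-1}(c)\subseteq\varphi^{-1}((p,q))$, the $N$ points so obtained lie in different connected components of $\psi^{-1}(c)$.
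\end{proof}

\section{Spine of the MultiNerve Mapper}\label{sec:spine}

In this section we fix a product cover and an arbitrary function $f:X\to\R^d$ with values in its union. The heights are the vertices of a rectangular grid, which subdivides a box $H$. For $t\in H$, let $c(t)$ be the set of indices of the vertices of the smallest grid cell containing $t$, and put $U(t)=U_{c(t)}$. Then $z\in U(t)$ if and only if $t\in T(z)$.

\begin{definition}
The \emph{spine} $\Sp_f$ is the cubical complex that has, over the grid cell with interior point $t$, one cell for each component of $X^{U(t)}$. Incidences are given by inclusion of components.
\end{definition}

We write its points as $[t,x]$ with $t\in T(f(x))$. Here $[t,x]=[t,x']$ exactly when $x$ and $x'$ lie in the same component of $X^{U(t)}$. We set $m[t,x]=t$. For each $x$, the set $B_f(x)=\{[t,x]:t\in T(f(x))\}$ is a copy of the box $T(f(x))$, and every closed cell lies in one of these copies. For $d=1$, the spine consists of the vertices of $\MM_f$ and of the edges between consecutive indices. It is all of $\MM_f$ when no three intervals meet.

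\begin{theorem}\label{th:spine}
The spine embeds in $\MM_f$ as a strong deformation retract, and the embedding and the deformation preserve $m$. Moreover, $\Sp_f$ is the Reeb space of $(\MM_f,m)$.
\end{theorem}
\begin{proof}
Let $\mu(t)$ be the vector of multilinear interpolation weights of $t$ in the grid. It depends continuously on $t$, has support $c(t)$, and satisfies $\sum_i\mu_i(t)h_i=t$. Define $\iota[t,x]=[\mu(t),x]$. For a point $[\lambda,x]$ of height $t$ and for $\theta\in[0,1]$, define
\[
\rho[\lambda,x]=[t,x],\qquad \Phi_\theta[\lambda,x]=[(1-\theta)\lambda+\theta\mu(t),\,x].
\]
Let $\sigma$ be the support of $\lambda$. The set $c(t)$ lies in the bounding box of $\sigma$, so $U_{\sigma\cup c(t)}=U_\sigma$ by~\eqref{eq:box}. Hence both formulas make sense and depend only on the component of $x$ in $X^{U_\sigma}$. On a closed cell we can keep $x$ fixed, which shows that $\iota$, $\rho$ and $\Phi$ are continuous. They preserve $m$. We have $\rho\iota=\mathrm{id}$, $\Phi_0=\mathrm{id}$ and $\Phi_1=\iota\rho$, and $\Phi_\theta$ fixes $\iota(\Sp_f)$ pointwise.

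The map $\rho$ has a section, so it is a quotient map. Its fibers are connected because $\rho\Phi_\theta=\rho$. The fibers of $m$ on $\Sp_f$ are discrete, so $\Sp_f$ is its own Reeb space, and Lemma~\ref{lem:quot} concludes.
\end{proof}

In particular, $\MM_f$ has no homology in degrees above $d$.

\begin{remark}
Convexity cannot replace the product structure. Let $e_1,\dots,e_k$ be distinct Euclidean unit vectors in the plane, and let $U_j$ be the open unit disk centered at $e_j/2$. Let $X$ be the edge graph of the $k$-cube. Send its vertices to $0$, send the midpoints of its edges of direction $j$ to $-e_j/2$, and interpolate linearly. Then $X^{U_j}$ is the complement of these midpoints, and the components of $X^{U_\sigma}$ are indexed by $\{0,1\}^\sigma$. So $\MM_f=\M_f$ is a sphere of dimension $k-1$.
\end{remark}

\section{Structure of the MultiNerve Mapper}

By Theorem~\ref{th:spine}, we may work with the spine. We first describe its components over convex sets, and then specialize to $d=1$.

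\subsection{Components over Convex Sets}

For $V\subseteq\R^d$, let $\widehat V=\bigcup_{t\in V\cap H}U(t)$. This is the set of points $z$ of the union of the cover such that $T(z)$ meets $V$.

\begin{theorem}\label{th:window}
For every product cover, every $f:X\to\R^d$ with values in its union, and every open convex set $V$, there are bijections
\[
\pi_0(X^{\widehat V})\cong\pi_0(\Sp_f^V)\cong\pi_0(\MM_f^V)
\]
that commute with the maps induced by inclusions $V\subseteq V'$.
\end{theorem}
\begin{proof}
The second bijection comes from Theorem~\ref{th:spine}. For $x\in X^{\widehat V}$, the set $B_f(x)\cap\Sp_f^V$ is a copy of the nonempty convex set $T(f(x))\cap V$. It therefore lies in one component $\kappa(x)$ of $\Sp_f^V$. Let $\gamma$ be a path in $X^{\widehat V}$. Near any given time, $\gamma$ stays in one open set $X^{U(t)}$ with $t\in V$, so the point $[t,\gamma(\cdot)]$ is constant there. Hence $\kappa$ is constant along $\gamma$.

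Conversely, send $[t,x]\in\Sp_f^V$ to the component of $x$ in $X^{\widehat V}$. This is well defined because $U(t)\subseteq\widehat V$. It is constant on the intersection of $\Sp_f^V$ with each closed cell, hence locally constant. The two induced maps on components are mutually inverse and commute with inclusions.
\end{proof}

\subsection{Barcode of the MultiNerve Mapper}

From now until the end of Section~\ref{sec:nerve}, the cover is an interval cover and the closure of $f(X)$ lies in $(a_1,b_n)$. The \emph{rounding} of a bar is defined by the following table.

\begin{center}
\begin{tabular}{llll}
\hline
Feature & Bar & Rounding & The rounding is empty when\\
\hline
trunk & $[p,q]$ & $[p\dn,q\up]$ & never\\
downward branch & $[p,q)$ & $[p\dn,q\dn)$ & no $b_i$ lies in $(p,q]$\\
upward branch & $(p,q]$ & $(p\up,q\up]$ & no $a_i$ lies in $[p,q)$\\
hole & $(p,q)$ & $(p\up,q\dn)$ & some $I_i$ contains both $p$ and $q$\\
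\hline
\end{tabular}
\end{center}

The last column follows from the definitions. In the last row, $(p\up,q\dn)$ is read as empty when $p\up\ge q\dn$.

\begin{theorem}\label{th:main}
Let $f$ be tame, for instance any continuous function on a compact locally path-connected space. For every interval cover, the nonempty roundings of the bars of $f$ form a barcode of $(\MM_f,m)$ and of $(\Sp_f,m)$. It is their only barcode with endpoints among the heights.
\end{theorem}
\begin{proof}
Let $\alpha(u)=a_i$, where $i$ is the least index with $h_i>u$. Let $\beta(v)=b_j$, where $j$ is the greatest index with $h_j<v$. If there is no such index, put $\alpha(u)=+\infty$ or $\beta(v)=-\infty$. For $z\in(a_1,b_n)$,
\begin{equation}\label{eq:galois}
z\up>u\iff z>\alpha(u),\qquad z\dn<v\iff z<\beta(v).
\end{equation}
So for $V=(u,v)$, with possibly infinite ends, $\widehat V=(\alpha(u),\beta(v))$. We apply Theorem~\ref{th:window} to these sets.

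\emph{Trunks.} Take $V=\R$. A component $C$ of $X$ corresponds to a component of $\Sp_f$ whose range is $\bigcup_{x\in C}T(f(x))$. By~\eqref{eq:galois}, this range is $[(\inf_Cf)\dn,(\sup_Cf)\up]$.

\emph{Branches.} For $h_1<u\le v$ we get $D_m(u,v)=D_f(\beta(u),\beta(v))$. By~\eqref{eq:galois}, this is the number of bars $[p,q)$ with $p\dn<u$ and $v\le q\dn$. Such bars have nonempty roundings. For $u\le h_1$ both numbers vanish. Upward branches are handled by reversing the real line.

\emph{Holes.} Let $u<v$, with $u<h_n$ and $v>h_1$. Then $\alpha(u)<\beta(v)$, because consecutive intervals overlap, and $L_m(u,v)=L_f(\alpha(u),\beta(v))$. By~\eqref{eq:galois}, this is the number of holes $(p,q)$ with $p\up\le u$ and $v\le q\dn$. Such holes have nonempty roundings. For the other pairs $u<v$ both numbers vanish.

\emph{Uniqueness.} The function $L_m$ is finite, so inclusion--exclusion determines the holes. For $i<j$, the number $N(i,j)$ of downward branches containing $[h_i,h_j)$ is $D_m(h_{i+1},h_j)$. It is finite when $j>i+1$. The multiplicity of $[h_i,h_j)$ is therefore
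\[
N(i,j)-N(i-1,j)-N(i,j+1)+N(i-1,j+1),
\]
where terms with an index out of range are zero and only the first term can be infinite. The same holds for upward branches.
\end{proof}

When no three intervals meet, the last column of the table describes the three staircases of~\cite[Theorem~4.3]{CO}, up to their boundaries. For larger overlaps, branches and holes behave very differently. Away from the ends of a uniform cover, every branch of span at least $s$ survives, whereas every hole of span less than $\ell-s$ disappears.

\section{Structure of the Mapper}\label{sec:nerve}

We now study what is lost, and what is created, by the projection $\pi:\MM_f\to\M_f$.

\begin{definition}
Consider a hole whose rounding $(h_i,h_j)$ is nonempty. It is \emph{long} if $I_i\cap I_j=\emptyset$, and \emph{borderline} otherwise.
\end{definition}

Thus a hole is borderline when its closure fits in the union of two intersecting intervals, but in no single interval.

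\subsection{Predictable Features}

\begin{theorem}\label{th:nerve}
Let $f$ be tame. For every interval cover, $(\M_f,m)$ has a barcode that consists of:
\begin{itemize}
\item[\rm(i)] the nonempty roundings of the trunks, branches and long holes of $f$;
\item[\rm(ii)] for each borderline hole of $f$, at most one hole, contained in its rounding and with endpoints among the heights.
\end{itemize}
If $f$ has no borderline hole, then $\M_f$ strongly deformation retracts onto a copy of $\Sp_f$, preserving $m$.
\end{theorem}
\begin{proof}
In both $\MM_f$ and $\M_f$, the set $\{m<v\}$ deformation retracts onto the full subcomplex on the vertices of height less than $v$. The two subcomplexes have the same vertices and the same adjacent pairs. So $\pi$ induces isomorphisms on $H_0$ and surjections on $H_1$ of sublevel sets, and likewise of superlevel sets. The two complexes therefore have the same trunks and branches. Moreover, the subspaces $F^{<v}$ and $F^{>u}$ of $H_1(\M_f)$ are the images of those of $E=H_1(\MM_f)=H_1(\Sp_f)$.

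Two finite flags in a vector space have a common adapted basis. Choose one for the flags $(F^{<v})$ and $(F^{>u})$ in $E$. Each basis vector $z$ has heights $p(z),q(z)$ such that
\[
z\in F^{>u}\iff u<p(z),\qquad z\in F^{<v}\iff q(z)<v .
\]
A nonzero cycle in the graph $\Sp_f$ visits at least two heights, so $p(z)<q(z)$. By~\eqref{eq:MV}, the intervals $(p(z),q(z))$ are the holes of the spine, which are finite in number. By Theorem~\ref{th:main} the basis splits $E$ as $E_{\rm long}\oplus E_{\rm bord}$.

The kernel $N$ of $E\to H_1(\M_f)$ is spanned by \emph{bigons}, that is, by sums of two edges with the same ends. Indeed, if the projection of a cycle is a boundary, we lift a bounding chain and subtract its boundary. What remains projects to the zero chain, so it is a sum of bigons. A bigon between indices $i<j$ requires $I_i\cap I_j\neq\emptyset$. It involves only basis vectors with $h_i\le p(z)<q(z)\le h_j$, and these are borderline by~\eqref{eq:box}. Hence $N\subseteq E_{\rm bord}$, and
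\[
H_1(\M_f)=E_{\rm long}\oplus E_{\rm bord}/N
\]
compatibly with both flags. This proves (i). Choose an adapted basis of $E_{\rm bord}/N$. The image of $z$ involves only basis vectors $z'$ with $p(z)\le p(z')$ and $q(z')\le q(z)$. The matrix of the quotient map has a nonzero maximal minor, and a nonzero term of this minor gives an injection $z'\mapsto z$ that respects these inequalities. By~\eqref{eq:MV}, the remaining holes of $\M_f$ are given by those $z'$ with $p(z')<q(z')$. This proves (ii).

Suppose now that there is no borderline hole, so that $N=0$. Let $\pi[\lambda,x]=\pi[\lambda,x']$, and let $i\le j$ be the extreme indices in the support of $\lambda$. If $i<j$, then $x$ and $x'$ define two edges of $\MM_f$ with the same ends. Their images under $\rho$ are the paths $t\mapsto[t,x]$ and $t\mapsto[t,x']$ on $[h_i,h_j]$. These monotone paths in a graph are homologous, hence equal. It follows that $\rho[\lambda,x]=\rho[\lambda,x']$, and that $x$ and $x'$ lie in the same vertex of each index between $i$ and $j$. This is also true if $i=j$. So $\rho$ and $\Phi$ descend to $\M_f$, and give the required retraction onto $\pi\iota(\Sp_f)$.
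\end{proof}

\subsection{Unpredictable Features}

The uncertainty in Theorem~\ref{th:nerve} cannot be removed for any borderline hole.

\begin{proposition}\label{prop:band}
Let $(p,q)$ be borderline for a given interval cover. There are two piecewise-linear functions on finite graphs, both with barcode $\{[p,q],[p,q),(p,q],(p,q)\}$, such that the Mapper of the first has a hole and the Mapper of the second has none.
\end{proposition}
\begin{proof}
Take vertices $x,x'$ at level $p$ and $y,y'$ at level $q$. The first graph has the edges $xy$, $xy'$, $x'y$ and $x'y'$. The second has $xy'$, $x'y$ and two copies of $xy$. Both have the stated barcode, so both spines have first Betti number one.

No interval contains both $p$ and $q$. Each vertex of the Mapper is therefore an arc inside an edge, or a star-shaped neighborhood of one graph vertex that contains no other. In the first graph no two edges are parallel, so all nonempty intersections of such sets are connected. Thus $\M_f=\MM_f$, and the hole survives.

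For the second graph, write $p\up=h_i$ and $q\dn=h_j$. The vertex of index $i$ containing $x$ meets the vertex of index $j$ containing $y$ in two arcs, which gives a bigon. The interval $I_i\cap I_{i+1}$ contains neither $p$ nor $q$, so $\rho$ sends the two sides of the bigon to different paths. The bigon therefore generates $H_1(\MM_f)$, and $H_1(\M_f)=0$.
\end{proof}

The signature given for the Mapper in~\cite[Section~4.3]{CO} discards all borderline holes. It therefore does not always list the features of the Mapper. With two intervals, the first graph above is a circle whose Mapper is a $4$-cycle, although the signature has no hole. If $p$ and $q$ are not endpoints of the cover, the example persists under small perturbations of the four critical values.

When three intervals meet, the Mapper can also acquire topology that the Reeb graph does not have.

\begin{theorem}\label{th:any}
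Fix an interval cover, and let $k$ be the largest number of its intervals with a common point. The homotopy types of Mappers of piecewise-linear functions on finite graphs are exactly those of the finite simplicial complexes of dimension at most $k-1$.
\end{theorem}
\begin{proof}
Every such Mapper is finite and has dimension at most $k-1$. Conversely, let $\Sigma$ be such a complex. By enlarging each maximal simplex with new vertices of its own, we may assume that all maximal simplices have $k$ vertices.

Shift the indices so that $I_1,\dots,I_k$ contain a common point $c$. Choose levels $y_1<\dots<y_k<c<z_1<\dots<z_k$ such that, for $1\le i,j\le k$,
\[
y_j\in I_i\iff i\le j,\qquad z_j\in I_i\iff i\ge j .
\]
Take one copy of the segment $[y_1,z_k]$ for each full flag $\tau_1\subset\dots\subset\tau_k$ of simplices of $\Sigma$. Glue two copies at the level $y_j$ if their flags agree in the positions $1,\dots,j$. Glue them at the level $z_j$ if their flags agree in the positions $j,\dots,k$. This gives a finite graph $X$ with a level function $f$. The preimage of any other interval of the cover lies in $X^{I_1}$ or in $X^{I_k}$, so we may delete those intervals by Lemma~\ref{lem:delete}.

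The gluings that occur over $I_i$ all preserve $\tau_i$. Conversely, if two flags share $\tau_i$, splice the lower part of the first to the upper part of the second. The resulting flag is glued to the first at $y_i$ and to the second at $z_i$. So the components of $X^{I_i}$ correspond to the simplices of $\Sigma$ with $i$ vertices. Several components meet exactly when their simplices belong to one flag, in which case they meet at the level $c$. Hence $\M_f$ is the barycentric subdivision of $\Sigma$.
\end{proof}

For example, as soon as three intervals meet, every finitely presented group is the fundamental group of a Mapper of a scalar function.

\section{Stability in the Universal Distance}

In this section and the next, $X$ is locally path-connected, so that components of open sets are open and connected. The heights are the default ones. All functions take their values in the union of the cover.

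\subsection{Stability of the MultiNerve Mapper}

For a product cover, let $\omega(\delta)$ be the supremum of the Hausdorff distances between $T(z)$ and $T(z')$, over all points of its union with $|z-z'|\le\delta$. A half-open interval of length $\delta$ contains at most $\lceil\delta/s\rceil$ terms of a progression of step $s$. So $\omega(\delta)\le s\lceil\delta/s\rceil$ if all factors are uniform with step $s$.

\begin{theorem}\label{th:stab}
For every product cover and all $f,g:X\to\R^d$ with $\|f-g\|_\infty\le\delta$,
\[
\dU(\Sp_f,\Sp_g)\le\omega(\delta).
\]
For no cover and no $\delta$ can $\omega(\delta)$ be replaced by a smaller number.
\end{theorem}
\begin{proof}
We show that the following subspace of $X\times\Sp_f\times\Sp_g$ is a coupling:
\[
W=\{(x,y,y'):y\in B_f(x),\ y'\in B_g(x),\ |m(y)-m(y')|\le\omega(\delta)\}.
\]
By symmetry it is enough to consider the projection to $\Sp_f$. Given a closed cell, choose $x$ such that $B_f(x)$ contains it, and let $\nu$ be the coordinatewise projection onto $T(g(x))$. Then $y\mapsto(x,y,[\nu(m(y)),x])$ is a section over the cell. So the projection is a quotient map.

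Fix $y$, and let $C$ be the component that labels its cell. The fiber $W_y$ projects onto $C$. The preimage of $x\in C$ is a copy of the intersection of $T(g(x))$ with a cube, which is a nonempty box. For each $y'$ the condition $y'\in B_g(x)$ is open in $x$, so keeping $y'$ constant gives local sections of $W_y\to C$. By Lemma~\ref{lem:quot}, $W_y$ is connected. This proves the bound.

If $X$ is a point, the spines are the boxes $T(z)$ and $T(z')$, and their universal distance is at least their Hausdorff distance. This proves optimality.
\end{proof}

\subsection{Stability of the Mapper Graph}

For an interval cover, we define the \emph{Mapper graph} $\G_f$ to be the subgraph of $\M_f$ formed by all the vertices and by the edges between consecutive indices. It equals $\M_f$ when no three intervals meet.

\begin{theorem}\label{th:stabG}
Take a uniform interval cover of step $s$, let $\delta>0$, and put $k=\lceil\delta/s\rceil$. If $\|f-g\|_\infty\le\delta$, then
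\[
\dU(\G_f,\G_g)\le(k+\tfrac12)s .
\]
This bound is attained whenever the cover has at least $2k+2$ intervals.
\end{theorem}
\begin{proof}
Call vertices $A$ of $\G_f$ and $A'$ of $\G_g$ \emph{related} if they meet as subsets of $X$ and their indices differ by at most $k$. Let $N(A)$ be the subgraph of $\G_g$ induced by the vertices related to $A$, and define $N(A')$ symmetrically.

Let $A$ have index $i$, and let $x\in A$. The vertices of $\G_g$ that contain $x$ and have index in $[i-k,i+k]$ form a nonempty path in $N(A)$. The component of $N(A)$ containing this path is locally constant in $x$, so $N(A)$ is connected. Now let $B$ be adjacent to $A$ with index $i+1$, and let $x\in A\cap B$. The indices of the intervals containing $g(x)$ are consecutive, the least is at most $i+k$, and the greatest is at least $i+1-k$. One of them thus lies in $[i+1-k,i+k]$, so $N(A)$ meets $N(B)$.

Let $\St(A)$ be the union of $A$ and of the closed half-edges at $A$, and put
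\[
W=\bigcup_A\St(A)\times N(A)\ \cup\ \bigcup_{A'}N(A')\times\St(A').
\]
On $W$ the two heights differ by at most $(k+\frac12)s$. The projection to $\G_f$ has a section over each $\St(A)$. Its fiber over $y$ contains $N(A)$ for the one or two vertices $A$ with $y\in\St(A)$, and the union of these subgraphs is connected. The rest of the fiber consists of the stars $\St(A')$ with $y\in N(A')$. For such an $A'$, the subgraph $N(A')$ contains $A$, so $A'\in N(A)$. The fiber is therefore connected. By symmetry, $W$ is a coupling.

For sharpness, let $i=k+1$, $p=a_i+\eta$ and $q=b_{i+1}-\eta$, with $\eta>0$ small. Let $X$ consist of two arcs with common ends. Map both arcs linearly onto $[p,q]$ by $f$, and onto $[p-\delta,q+\delta]$ by $g$. Every interval that meets $[p,q]$ contains $p$ or $q$, so $\G_f$ is a monotone path. Since $\delta>(k-1)s$, the intervals $I_{i-k+1},\dots,I_{i+k}$ lie inside $(p-\delta,q+\delta)$. So $\G_g$ has two arcs with disjoint interiors from the height $h_{i-k}$ to the height $h_{i+k+1}$. Lemma~\ref{lem:arcs} gives $\dU(\G_f,\G_g)\ge(2k+1)s/2$.
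\end{proof}

\section{Convergence in the Universal Distance}

\subsection{Upper Bounds}

Here the cover is any finite family of bounded open sets. Let $\e'\le2\e$ be the largest diameter of a union $U_i\cup U_j$ with $U_i\cap U_j\ne\emptyset$. Let $m'$ be the function on $\M_f$ that is affine on the barycentric subdivision, and that sends the barycenter of a simplex with index set $\sigma$ to the center of the bounding box of $\bigcup_{i\in\sigma}U_i$. For an interval cover with $n\ge2$, let $\e''$ be the largest length of a union $I_i\cup I_{i+1}$.

\begin{theorem}\label{th:conv}
Let $X$ be locally path-connected and let $f:X\to\R^d$.
\begin{itemize}
\item[\rm(i)] The Reeb space of $(\MM_f,m)$ is within $\e/2$ of $\Reeb_f$ in $\dU$. For a product cover, this reads $\dU(\Sp_f,\Reeb_f)\le\e/2$.
\item[\rm(ii)] The Reeb space of $(\M_f,m')$ is within $\e'/2$ of $\Reeb_f$ in $\dU$.
\item[\rm(iii)] For an interval cover with $n\ge 2$, we have $\dU(\G_f,\Reeb_f)\le\e''/2$.
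\end{itemize}
\end{theorem}

All three bounds follow from one construction.

\begin{lemma}\label{lem:carrier}
Let $K$ be a regular CW complex. Assign to each cell $c$ a nonempty connected open set $X_c\subseteq X$, with $X_c\subseteq X_{c'}$ whenever $c'$ is a face of $c$. Suppose that for every $x$ the subcomplex $K_x=\bigcup\{c:x\in X_c\}$ is nonempty and connected. Then $W=\{(x,y):y\in K_x\}$ is a coupling of $X$ and $K$.
\end{lemma}
\begin{proof}
The fiber over $x$ is $K_x$, and the fiber over a point of the open cell $c$ is $X_c$. Keeping $y$ constant gives sections over the open sets $X_c$, which cover $X$. Keeping $x$ constant gives sections over the closed cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
For (i), assign $C$ to the simplex $(\sigma,C)$. Then $K_x$ is a closed simplex. The heights of its vertices are within $\e/2$ of $f(x)$, so by convexity $|f(x)-m(y)|\le\e/2$ for all $y\in K_x$. The statement for product covers uses Theorem~\ref{th:spine}.

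For (ii) and (iii), let $K$ be the barycentric subdivision of $\M_f$ or of $\G_f$. To a simplex $\tau_0\subset\dots\subset\tau_r$ of $K$, assign the union of the subsets of $X$ that are the vertices of $\tau_0$. This set is connected, and it grows when we pass to a face. The complex $K_x$ is the union of the closed barycentric stars of the vertices containing $x$. It is connected, because these vertices span a simplex of $\M_f$ and a path of $\G_f$.

If $x$ lies in a vertex of $\tau_0$, then it lies in a vertex of every $\tau_j$. So $f(x)$ is within $\e'/2$ of the value of $m'$ at the barycenter of each $\tau_j$, and within $\e''/2$ in the case of $\G_f$. By convexity the same bounds hold on $K_x$. Finally, $m'$ is strictly monotone on each edge of $\G_f$ and agrees with $m$ at the vertices, so $(\G_f,m')\cong(\G_f,m)$.
\end{proof}

With other heights, such as those of~\cite{CO}, the same proof gives (i) with $\e/2$ replaced by $\max_i\sup_{z\in U_i}|z-h_i|$.

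\subsection{Lower Bounds}

The bound in (i) is sharp for every product cover: let $X$ be a point mapped close to a corner of a largest box. For $d=1$, a stronger statement holds.

\begin{theorem}\label{th:minimax}
Fix an interval cover with $n\ge2$. Let $\mathcal E$ be any rule that produces a finite Reeb graph from a complex whose vertices are labeled by indices. Then
\[
\sup_f\dU(\mathcal E(\Sp_f),\Reeb_f)\ge\e/2,\qquad \sup_f\dU(\mathcal E(\M_f),\Reeb_f)\ge\e''/2,
\]
where $f$ ranges over piecewise-linear functions on finite connected graphs.
\end{theorem}
\begin{proof}
Let $X_N$ consist of $N$ arcs with common ends, each mapped linearly onto $[p,q]$. This graph is its own Reeb graph. Suppose first that $[p,q]\subseteq I_i$. Every set $I_j$ or $I_j\cap I_{j+1}$ that meets $[p,q]$ contains $p$ or $q$, and so has a connected preimage. The spine, and with it the output of $\mathcal E$, is then independent of $N$. For large $N$, Lemma~\ref{lem:arcs} shows that the error is at least $(q-p)/2$. Now let $[p,q]$ exhaust a longest interval.

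Suppose next that $p\in I_i$ and $q\in I_{i+1}$. Every $I_j$ that meets $[p,q]$ again contains $p$ or $q$, so $\M_f$ is independent of $N$. We conclude in the same way, letting $[p,q]$ exhaust a longest union $I_i\cup I_{i+1}$.
\end{proof}

The first inequality concerns the spine. When three intervals meet, the higher simplices of $\MM_f$ carry additional information.

\subsection{Spurious Homology for Two Functions}

For $d=1$ and $f$ of Morse type, all holes are long once $\e$ is small. By Theorems~\ref{th:main} and~\ref{th:nerve}, both Mappers then have the homotopy type of the Reeb graph, whatever the overlap. This fails for $d=2$.

Let $\Delta=\{(x,y):3x\le y\le4x,\ x\le1\}$. Let $X$ be the boundary of a tetrahedron with base $\Delta$ and apex above an interior point of $\Delta$, and let $f:X\to\R^2$ be the vertical projection. Thus $X$ consists of two copies of $\Delta$ glued along $\partial\Delta$. The fibers of $f$ are finite, so $\Reeb_f=X$ is a $2$-sphere.

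\begin{theorem}\label{th:tetra}
Let $0<s<\ell\le1/13$, and cover the plane by the translates under $s\Z^2$ of any open axis-parallel square of side $\ell$. Then $\dim H_2(\MM_f)\ge2$ and $\dim H_2(\M_f)\ge2$.
\end{theorem}

Only finitely many squares meet $\Delta$, so we may treat this cover as a product cover. The proof exploits the sharp corner of $\Delta$. Call an open box \emph{inner} if it lies in the interior of $\Delta$. An inner box has a preimage with two components. Any other open box has a connected or empty preimage.

\begin{lemma}\label{lem:lattice}
Let $0<w<2\ell$, and consider the translates under $s\Z^2$ of an open axis-parallel square of side $w$. There are two consecutive columns of translates that both contain an inner square, but in which no two horizontally adjacent squares are both inner.
\end{lemma}
\begin{proof}
The square with lower left corner $(4w+\xi,15w+\eta)$ is inner exactly when $3\xi\le\eta\le4\xi$ and $\xi\le1-5w$. Take the column with $s\le\xi<2s$ and the next one. We have $\xi+s<3\ell\le1-5w$. The intervals $[3\xi,4\xi]$ and $[3(\xi+s),4(\xi+s)]$ have length at least $s$, so both columns contain inner squares. These intervals are disjoint, because $\xi<3s$.
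\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tetra}]
\emph{MultiNerve Mapper.} By Theorem~\ref{th:spine} we may use the $2$-dimensional complex $\Sp_f$. The boxes $U(t)$ of the $2$-cells of the grid are the translates of a square of side $w=\ell-s$. The box of a grid edge is the convex hull of the boxes of the two adjacent $2$-cells, so it is inner exactly when both of them are.

Lemma~\ref{lem:lattice} splits the $2$-cells with inner boxes into a left class and a right class. Both are nonempty, and no cell of one is adjacent to a cell of the other. Take the sum of both lifts to $\Sp_f$ of all the cells in one class, and consider an edge of one of these cells. If its box is inner, the adjacent cell is in the same class, so each lift of the edge occurs twice in the boundary. Otherwise the edge has a single lift, which is a face of both lifts of the cell. The sum is therefore a cycle. The two cycles have disjoint nonempty supports, so they are independent in $H_2(\Sp_f)$.

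\emph{Mapper.} Let $K$ be the nerve of the nonempty sets $U_i\cap\Delta$, and let $L$ be the full subcomplex on the squares that meet $\partial\Delta$. Then $\M_f$ consists of two copies of $K$ glued along $L$. By the nerve theorem~\cite[Corollary~4G.3]{Hatcher}, $K$ is contractible and $L\simeq\Delta\setminus Z$, where $Z$ is the set of points that lie only in inner squares of the cover. The set $Z$ is a compact polyhedron in the interior of $\Delta$. The Mayer--Vietoris sequence and Alexander duality give
\[
\dim H_2(\M_f)=\dim H_1(\R^2\setminus Z)=\#\pi_0(Z).
\]

It remains to see that $Z$ is disconnected. Choose $k\ge1$ with $ks<\ell\le(k+1)s$. In each coordinate, the points of the nonempty closed interval $E_i=[b_{i-1},a_{i+k}]$ lie exactly in $I_i,\dots,I_{i+k-1}$. The points between $E_i$ and $E_{i+1}$ lie exactly in $I_i,\dots,I_{i+k}$. So for any point of a block $E_i\times E_j$, the union of the squares of the cover containing it is a square of side $w=\ell+(k-1)s<2\ell$. The block lies in $Z$ if this square is inner.

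Apply Lemma~\ref{lem:lattice} to these squares, and let $i$ and $i+1$ be the two columns. Take a vertical line between $E_i$ and $E_{i+1}$. For any point on this line, the union of the squares of the cover containing it includes two horizontally adjacent squares of side $w$ from these columns. They are not both inner, so the line misses $Z$. Since $Z$ has points on both sides of the line, it is disconnected.
\end{proof}

\section{Conclusion}

The staircase description of the MultiNerve Mapper needs neither a bound on the overlap nor a Morse-type hypothesis. It comes from a retraction onto the spine, which exists for product covers in every dimension and which satisfies optimal stability and convergence bounds. Two natural extensions are false: the barcode of $f$ does not determine the holes of the ordinary Mapper, and fine uniform covers need not recover the homotopy type of a bivariate Reeb space.

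We leave two questions open.
\begin{itemize}
\item Our stability bounds concern the spine and the Mapper graph. We do not know the optimal bound for the full nerve $\M_f$ when it has dimension two or more.
\item We have worked with spaces rather than samples. It remains to be seen how the constant $\e/2$ improves the statistical guarantees of~\cite{BBMW,CM,PCC}.
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:tame}}\label{app}

\paragraph{Existence and uniqueness.} We use the rectangle measures of~\cite{CdSGO}. Let $f$ be tame and let $N$ be $D_f$ or $L_f$. For $u'<u<v<v'$, we claim that
\[
N(u,v)-N(u',v)\ \ge\ N(u,v')-N(u',v').
\]
For $D_f$, the left side is the dimension of the image of $K_u$ in $K_v$, taken modulo the image of $K_{u'}$. For $L_f$, by~\eqref{eq:MV}, it is the dimension of $(F^{<v}+F^{>u'})/(F^{<v}+F^{>u})$. In both cases, replacing $v$ by $v'$ gives a quotient of this space, which proves the claim.

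Singular chains have compact support. So $K_v$ is the direct limit of the $K_{v'}$ with $v'<v$, and similarly $F^{<v}=\bigcup_{v'<v}F^{<v'}$ and $F^{>u}=\bigcup_{u'>u}F^{>u'}$. Since the counts are finite, $D_f$ is left-continuous in both variables on $\{u<v\}$, while $L_f$ is right-continuous in $u$ and left-continuous in $v$. Both vanish when $u<\inf f$ or $v>\sup f$.

Thus $N$ is the distribution function of a unique locally finite Borel measure on $\{p<q\}$, for the quadrants $\{p<u,\,q\ge v\}$ in the case of $D_f$ and $\{p\le u,\,q\ge v\}$ in the case of $L_f$. This measure takes integer values on rectangles, so it counts the points of a multiset. The count for $D_f(v,v)$ follows by letting $u$ increase to $v$, because $K_v$ is the increasing union of the images of the $K_u$. The same argument applies to $-f$, and the trunks are prescribed by the definition.

\paragraph{Finiteness.} Let $X$ be compact and locally path-connected, and let $u<v$. The compact set $\{f\le u\}$ meets only finitely many components of the open set $X^{<v}$. So $D_f(u,v)$ is finite, and the same holds for $-f$.

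Now pick $c\in(u,v)$. The compact set $f^{-1}(c)$ meets only finitely many components of $X^{(u,v)}$. Let $C$ be any other component, say with $f<c$ on $C$. A path in $X^{>u}$ that starts in $C$ cannot leave $C$ without first reaching the level $c$ inside $C$. So $C$ is a whole component of $X^{>u}$, and its coefficient vanishes in every element of the kernel that defines $L_f(u,v)$. The case $f>c$ is symmetric. Hence $L_f(u,v)$ is finite. \qed

\end{document}
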